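\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\CW}{\mathit{CW}}
\newcommand{\Reg}[1]{\mathcal O_{#1}}

\title{Plethories in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A plethory over a field $k$ is a representable comonad on the category of commutative $k$-algebras. Carlson showed that in characteristic zero every plethory comes from a bialgebra, and left open the classification in characteristic $p$. We carry it out over all infinite perfect fields. Plethories correspond to comonoids in a category of pseudocompact algebras with two operators $f$ and $v$, for a product built from Witt vectors whose carries are twisted by $f$. Over an arbitrary field of characteristic $p$, we show that the ring scheme of a plethory is a square-zero extension of the one defined by its additive operations, and that the latter is described by a bialgebra with a Frobenius element.
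\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field and $\Alg_k$ the category of commutative $k$-algebras. A derivation, an endomorphism or a group action on such an algebra consists of unary operations, together with rules that say what they do to sums and products and how they compose. The general structure of this kind was isolated by Tall and Wraith \cite{TW} and developed by Borger and Wieland \cite{BW}. The subject of this paper is its classification when $k$ has characteristic $p>0$.

\begin{defn}
An \emph{algebra scheme} is a representable functor $X\colon\Alg_k\to\Alg_k$. A \emph{plethory} is the coordinate ring $P=\Reg X$ of an algebra scheme together with a comonad structure $X\to X\circ X$, $X\to\id$. A \emph{$P$-ring} is a coalgebra over this comonad.
\end{defn}

The elements of $P$ are the natural unary operations on $P$-rings. In characteristic zero, Carlson \cite{Car} proved that $P$ is the symmetric algebra on its bialgebra of additive operations, answering a question from \cite{BH,BW}. In characteristic $p$ he treated the plethories over a perfect field whose Verschiebung vanishes, gave examples over finite fields where it does not, and left the complete classification open.

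From now on, $k$ has characteristic $p$. We call a plethory \emph{$p$-linear} if it is generated as an algebra by additive operations. Our first result says that no plethory is far from being $p$-linear.

\begin{thm}\label{thm:structure}
Let $P=\Reg X$ be a plethory over any field of characteristic $p$, and let $P_0=\Reg{X_0}$ be the subalgebra generated by the additive operations.
\begin{enumerate}
\item $P_0$ is a subplethory which contains all $p$th powers, and the kernel of $X\to X_0$ is an ideal of square zero. If $P$ is geometrically reduced then $P=P_0$.
\item The category of $p$-linear plethories is equivalent to the category of Frobenius bialgebras (Def.~\ref{def:frobbialg}).
\end{enumerate}
\end{thm}

The difference between $P$ and $P_0$ is not a peculiarity of finite fields.

\begin{example}\label{exa:intro}
Let $W_n[F]$ be the group of Witt vectors of length $n$ whose coordinates have vanishing $p$th powers. Consider algebras $A$ with an idempotent $k$-algebra endomorphism $\pi$ and an additive map $d\colon A\to W_n[F](\pi A)$ such that
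\[
d\pi=0\quad\text{and}\quad d(ab)=[\pi a]\,db+[\pi b]\,da .
\]
They are the $P$-rings for a finitely generated plethory $P$ with connected spectrum, which is not $p$-linear if $n\ge2$. See Example~\ref{exa:family}.
\end{example}

To describe all plethories, we have to allow additive operations with values in Witt vectors. The result is easiest to state after dualizing.

\begin{defn}\label{def:dalg}
Let $k$ be perfect. A \emph{Dieudonn\'e $k$-algebra} is an inverse limit $R$ of finite-dimensional commutative $k$-algebras, with a continuous ring endomorphism $f$, a continuous additive endomorphism $v$, and a ring map $\eta\colon k\to R$, such that
\[
f(c)=c^{1/p}\ \ (c\in k),\qquad f\eta=\eta,\qquad fv=vf=0,\qquad x\,v(y)=v(f(x)\,y),
\]
and such that every open ideal contains $v^nR$ for some $n$.
\end{defn}

Such an algebra has Witt rings $W_n^f(R)$, in which the usual formulas are twisted by $f$. In length two,
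\begin{align*}
(x_0,x_1)+(y_0,y_1)&=\Bigl(x_0+y_0,\ x_1+y_1-\sum_{0<i<p}\tfrac1p\tbinom pi f(x_0^iy_0^{p-i})\Bigr),\\
(x_0,x_1)\cdot(y_0,y_1)&=\bigl(x_0y_0,\ f(x_0^p)\,y_1+x_1f(y_0^p)\bigr),\\
v(x_0,x_1)&=(vx_0,\ vx_1+x_0^p).
\end{align*}
Their union $\CW^f(R)$ is a module over the Dieudonn\'e ring $D$ of $k$, and so is the continuous dual $R^\vee$. We define
\begin{equation}\label{eq:circ}
R\circ R'=\Hom_D\bigl(R^\vee,\CW^f(R')\bigr).
\end{equation}
This is again a Dieudonn\'e $k$-algebra, under the convolution product \eqref{eq:convolution}. The main result of this paper is the following.

\begin{thm}\label{thm:main}
Let $k$ be an infinite perfect field of characteristic $p$. There is an equivalence $X\mapsto R(X)$ from algebra schemes to Dieudonn\'e $k$-algebras, with a natural isomorphism
\[
R(X\circ Y)\cong R(X)\circ R(Y).
\]
Hence \eqref{eq:circ} is a monoidal product, and the category of plethories over $k$ is anti-equivalent to the category of its comonoids. The $p$-linear plethories are those with $v=0$.

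If $k$ is finite, the same holds for the algebra schemes and plethories whose additive group is unipotent.
\end{thm}

In particular, all plethories over an algebraically closed field are covered, with no assumption of reducedness or finite generation. Two cases are not: plethories over an imperfect field that are not $p$-linear, and plethories over a finite field whose additive group has a multiplicative part. For these we prove only Thm.~\ref{thm:structure}.

Ring varieties were studied by Greenberg \cite{Gre}, and Gogolok and Kowalski \cite{GK} classified a class of algebra schemes with additive group $\Ga^n$ over perfect fields. For perfect $k$, Carlson \cite{Car} showed that a plethory with zero Verschiebung is recovered from its additive operations. Thm.~\ref{thm:structure}(2) removes the hypothesis on $k$ and says which bialgebras occur.

Goerss \cite{Goe} translated bilinear maps of Hopf algebras into Dieudonn\'e theory (see also \cite{BL}), and Bauer and Carlson \cite{BC} did so for affine group schemes. The first assertion of Thm.~\ref{thm:main} is essentially a consequence of their formula. What is new is the determination of the composition product, which is not additive in its second variable. The twisted Witt vectors that appear in it are, as rings, a special case of the Witt vectors of inductive systems of Deninger and Oh \cite{DO}.

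\subsection{Outline of the paper}
Section~\ref{sec:additive} contains the proof of Thm.~\ref{thm:structure}. In Section~\ref{sec:multilinear} we give a short proof of the theorem of Bauer and Carlson, because we need it for any number of factors and with an explicit formula. The central step is in Section~\ref{sec:witt}, where we compute the Dieudonn\'e module of $W_n\circ Y$ for a ring scheme $Y$. We do this by covering $Y$ with a torsion-free ring scheme which has a Frobenius lift. Thm.~\ref{thm:main} is deduced in Section~\ref{sec:composition}.

\section*{List of notations}

\begin{list}{}{\labelwidth 12ex \leftmargin 14ex \labelsep 2ex \itemsep 2pt \parsep 0pt}
\item[$\cdot_n$] multiplication of $W_n$, \eqref{eq:projection}
\item[$\circledast$, $\langle\ \rangle_n$] product of $D$-modules and its symbols, Def.~\ref{def:ast}, \eqref{eq:symbol}
\item[$\CW$, $D$] Witt covectors and the Dieudonn\'e ring, Subsection~\ref{subsec:dieudonne}
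\item[$f$, $v$] operators dual to $F$ and $V$, \eqref{eq:fv}
\item[$\Fr(Z)$] free unipotent group on an affine scheme, Subsection~\ref{subsec:dieudonne}
\item[$M(G)$, $R(G)$] contravariant and covariant Dieudonn\'e module, Subsection~\ref{subsec:dieudonne}
\item[$\psi$] the map $x\mapsto f(x^p)$
\item[$w^f$, $W^f_n$] twisted ghost map and Witt ring, \eqref{eq:ghost}, Thm.~\ref{thm:witt}
\end{list}

\section{Additive operations}\label{sec:additive}

In this section, $k$ is any field of characteristic $p$. A flat commutative affine group scheme $G$ over an $\mathbf F_p$-algebra has a Frobenius $F_G\colon G\to G^{(p)}$ and a Verschiebung $V_G\colon G^{(p)}\to G$. They are natural and commute with base change, and both composites are multiplication by $p$ \cite[VII$_{\mathrm A}$, 4.3]{SGA3}. We will use the following classical result, in which $k[F]$ is the twisted polynomial ring with $Fc=c^pF$.

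\begin{thm}[{\cite[IV, \S3, 6.7]{DG}}]\label{thm:elementary}
The functor $\Hom(-,\Ga)$ is an anti-equivalence from commutative affine group schemes over $k$ with $V_G=0$ to left $k[F]$-modules. Its inverse sends $H$ to the spectrum of $\Sym(H)/(h^p-Fh\mid h\in H)$.
\end{thm}

\begin{proof}[Proof of Thm.~\ref{thm:structure}(1)]
Let $I\subseteq X$ be the image of $V_X$. Every homomorphism $X\to\Ga$ kills $I$, and $X/I$ has zero Verschiebung. Thus $X/I=X_0$ by Thm.~\ref{thm:elementary}.

Since $X$ takes values in $k$-algebras, it is killed by $p$. So $F_XV_X=0$, and $F_X$ factors through $X_0$. This shows that $P_0$ contains the $p$th powers. If $P$ is geometrically reduced then $F_X$ is injective on coordinate rings, and $V_XF_X=0$ forces $I=0$.

For $y\in X(A)$, multiplication by $y$ is an endomorphism of the group scheme $X_A$. Its Frobenius twist is multiplication by $F_X(y)$. Naturality of the Verschiebung therefore gives
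\[
y\cdot V_X(x)=V_X\bigl(F_X(y)\cdot x\bigr).
\]
Every point of $I$ is fpqc locally of the form $V_X(x)$. Hence $I$ is an ideal, and it is annihilated by $\ker F_X$, which contains $I$.

In particular, $X_0$ is an algebra scheme. It is a closed subgroup of a product of copies of $\Ga$, so $X_0\circ X_0$ is a closed subgroup of a product of copies of $X_0$ and has zero Verschiebung. Thus the map $X\to X\circ X\to X_0\circ X_0$ factors through $X_0$, and so does the counit. The comonad identities descend because $X\to X_0$ is an epimorphism.
\end{proof}

In the next definition, tensor products are formed with respect to left multiplication by $k$, and we write $\Delta h=\sum h'\otimes h''$. The first three conditions define the cocommutative twisted bialgebras of \cite{BW}.

\begin{defn}\label{def:frobbialg}
A \emph{Frobenius bialgebra} is an associative ring $H$ with a ring map $k\to H$, a cocommutative $k$-coalgebra structure $(\Delta,\epsilon)$, and an element $F$, such that for $c\in k$ and $g,h\in H$:
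\begin{enumerate}
\item $\sum h'c\otimes h''=\sum h'\otimes h''c$;
\item $\Delta1=1\otimes1$ and $\Delta(gh)=\sum g'h'\otimes g''h''$;
\item $\epsilon(1)=1$ and $\epsilon(gh)=\epsilon(g\,\epsilon(h))$;
\item $\Delta F=F\otimes F$, $\epsilon(F)=1$ and $Fc=c^pF$;
\item $hF=\sum_\alpha c_\alpha Fh_\alpha$, where $(h_\alpha)$ is a basis of $H$ and $c_\alpha$ is the coefficient of $h_\alpha^{\otimes p}$ in the iterated coproduct $\Delta^{(p)}h\in H^{\otimes p}$.
\end{enumerate}
\end{defn}

The right hand side of (5) does not depend on the basis. Indeed, the off-diagonal terms of a symmetric tensor fall into free orbits under cyclic permutation. So the image of $\Delta^{(p)}h$ in $\Sym^pH$ is $\sum c_\alpha h_\alpha^p$, and $g^p\mapsto Fg$ is a well-defined linear map on the span of the $p$th powers.

\begin{proof}[Proof of Thm.~\ref{thm:structure}(2)]
Let $H$ be the ring of additive operations in a plethory $P$, under composition, and let $F$ be the $p$th power operation. The biadditive functions on $X\times X$ form the subspace $H\otimes H$ of $P\otimes P$. So there are unique $\Delta$ and $\epsilon$ with $h(ab)=\sum h'(a)h''(b)$ and $h(1)=\epsilon(h)$ in all $P$-rings. Conditions (1)--(4) follow by evaluating on the free $P$-ring $P\otimes P$ on two generators. Condition (5) is the expansion of $h(a^p)$.

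Conversely, let $H$ be a Frobenius bialgebra, and give $L(A)=\Hom_k(H,A)$ the convolution product. By (1), convolution of $x$ with $\epsilon(-\,c)$ is $x(-\,c)$, and this makes $L(A)$ a $k$-algebra. By (2) and (3), the maps
\[
\rho\colon L(A)\to L(L(A)),\quad \rho(x)(h)=x(-\,h),\qquad\text{and}\qquad L(A)\to A,\quad x\mapsto x(1)
\]
are $k$-algebra maps. They make $L$ a comonad since $H$ is associative and unital. Put
\[
X(A)=\{x\in L(A)\mid x(Fh)=x(h)^p\text{ for all }h\}.
\]
This is a subring by (4), and it is stable under right translations. For $x\in X(A)$, condition (5) applied to $g$ gives
\[
\bigl(x(-\,h)\bigr)^p(g)=\sum c_\alpha\,x(h_\alpha h)^p=\sum c_\alpha\,x(Fh_\alpha h)=x(gFh).
\]
Thus $\rho(x)\in X(X(A))$, and $X$ is a comonad. It is represented by $\Sym(H)/(h^p-Fh)$. By Thm.~\ref{thm:elementary}, the two constructions are inverse on the underlying groups and modules. They are inverse altogether because the structure maps of a $p$-linear plethory are determined by their values on additive operations.
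\end{proof}

\begin{example}
Let $k=\mathbf F_p$, and let $\Gamma$ be a monoid with a central element $F$. Then $k[\Gamma]$ is a Frobenius bialgebra. The corresponding $P$-rings are the rings with a $\Gamma$-action in which $F$ acts as the Frobenius. For $(\Gamma,F)=(\mathbf Z,1)$ these are the perfect rings, and for $(\mathbf N,2)$ they are the twisted rings of \cite{Nae}.
\end{example}

\section{Dieudonn\'e modules and multilinear maps}\label{sec:multilinear}

For the rest of the paper $k$ is perfect. A \emph{group} is a commutative unipotent affine group scheme over $k$, not necessarily of finite type, and a \emph{ring scheme} is a commutative ring object whose additive group is of this kind. In this section we translate ring schemes into linear algebra.

\subsection{Dieudonn\'e modules}\label{subsec:dieudonne}

Let $W=W(k)$, with Frobenius $\sigma$. Let $D$ be the ring generated over $W$ by $F$ and $V$, with $F\lambda=\sigma(\lambda)F$, $\lambda V=V\sigma(\lambda)$ and $FV=VF=p$. By a \emph{$D$-module} we mean a left module in which each element is killed by a power of $V$. We write $M[V^n]$ for the kernel of $V^n$, and call $M$ \emph{divisible} if $V$ is surjective.

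For $A\in\Alg_k$, let $\CW(A)$ be the union of the groups $W_n(A)$ along the maps $(a_0,\dots,a_{n-1})\mapsto(0,a_0,\dots,a_{n-1})$. It is a divisible $D$-module: $F$ raises the coordinates to the $p$th power, $V$ deletes the last one, and $\lambda\in W$ acts on $W_n(A)=\CW(A)[V^n]$ as multiplication by $\sigma^{1-n}(\lambda)$. We denote the product of $W_n(A)$ by $\cdot_n$. The maps $F\colon W_n\to W_n$ and $V,\,p\colon W_n\to W_{n-1}$ are ring maps, and the projection formula reads
\begin{equation}\label{eq:projection}
a\cdot_nb=a\cdot_{n-1}(pb)\qquad(a\in W_{n-1}(A),\ b\in W_n(A)).
\end{equation}

\begin{thm}[{\cite[V, \S1, no.~4]{DG}}]
The functor $M(G)=\Hom(G,\CW)$ is an anti-equivalence from the abelian category of groups to that of $D$-modules, and $M(W_n)=D/DV^n$.
\end{thm}

In particular, every group is the kernel of a map between products of groups $W_n$. It follows that
\begin{equation}\label{eq:points}
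G(A)=\Hom_D(M(G),\CW(A)).
\end{equation}
For an affine scheme $Z$, let $\Fr(Z)$ be the group with module $\CW(\Reg Z)$. By \eqref{eq:points}, it is the free group on $Z$.

The $W$-module $\CW(k)$ is isomorphic to $W[1/p]/W$. So $M^\vee=\Hom_W(M,\CW(k))$ defines an exact duality between torsion $W$-modules and pseudocompact $W$-modules, whose inverse we also denote by $(-)^\vee$. If $M$ is a $D$-module, we define operators on $M^\vee$ by
\begin{equation}\label{eq:fv}
(fr)(m)=F^{-1}r(Fm),\qquad(vr)(m)=F\,r(Vm).
\end{equation}
Then $f$ is $\sigma^{-1}$-linear, $v$ is $\sigma$-linear, both are continuous, $fv=vf=p$, and every open submodule contains the image of a power of $v$. A pseudocompact $W$-module with such operators will be called a \emph{Dieudonn\'e module}. Thus $R(G)=M(G)^\vee$ is a covariant equivalence from groups to Dieudonn\'e modules. Since $F$ is bijective on $\CW(k)$, \eqref{eq:points} gives
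\begin{equation}\label{eq:kpoints}
G(k)=\{r\in R(G)\mid fr=r\}.
\end{equation}

\subsection{Pairings}

Let $R_i=M_i^\vee$ be Dieudonn\'e modules for $1\le i\le s$. A \emph{form} is a $W$-multilinear map $R_1\times\dots\times R_s\to\CW(k)$ which factors through quotients of the $R_i$ by open submodules.

\begin{defn}
A \emph{pairing} is a $W$-multilinear map $b\colon R_1\times\dots\times R_s\to N^\vee$ to a Dieudonn\'e module, whose value at each element of $N$ is a form, and such that
\begin{align*}
f\,b(r_1,\dots,r_s)&=b(fr_1,\dots,fr_s),\\
b(r_1,\dots,vr_i,\dots,r_s)&=v\,b(fr_1,\dots,r_i,\dots,fr_s)\qquad\text{for all }i.
\end{align*}
\end{defn}

\begin{defn}[cf.\ \cite{BC}]\label{def:ast}
Let $M_1\circledast\dots\circledast M_s$ be the set of sequences $(z_0,z_1,\dots)$ of forms, almost all zero, such that for all $i$ and $j$
\begin{equation}\label{eq:astrel}
z_j(r_1,\dots,vr_i,\dots,r_s)=F\,z_{j+1}(fr_1,\dots,r_i,\dots,fr_s).
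\end{equation}
It is a $D$-module, with $(\lambda z)_j=\sigma^{-j}(\lambda)z_j$, $(Vz)_j=z_{j+1}$, and
\[
(Fz)_0=F\circ z_0\circ(f\times\dots\times f),\qquad(Fz)_j=pz_{j-1}\quad(j>0).
\]
\end{defn}

Comparing the definitions, one sees that pairings $b$ with target $N^\vee$ are the same as $D$-linear maps $N\to M_1\circledast\dots\circledast M_s$. The map attached to $b$ is
\begin{equation}\label{eq:transpose}
m\longmapsto\bigl(b(-,\dots,-)(V^jm)\bigr)_{j\ge0}.
\end{equation}

For $m_i\in M_i[V^n]$, the element $r_i(V^jm_i)$ is killed by $p^{n-j}$, so it lies in $W_{n-j}(k)$. We define the \emph{symbol} $\langle m_1,\dots,m_s\rangle_n$ to be the sequence with
\begin{equation}\label{eq:symbol}
z_j(r_1,\dots,r_s)=r_1(V^jm_1)\cdot_{n-j}\ \cdots\ \cdot_{n-j}r_s(V^jm_s)
\end{equation}
for $j<n$, and $z_j=0$ otherwise. It satisfies \eqref{eq:astrel}, by \eqref{eq:projection} and the identity $F\bigl((fr)(Vm)\bigr)=p\,r(m)$.

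Now let $M_i=M(G_i)$, and let $\Phi(G_1,\dots,G_s)\subseteq\CW(\bigotimes\Reg{G_i})$ be the $D$-module of multiadditive maps $\prod G_i\to\CW$. It contains the Witt products $m_1\cdot_n\ \cdots\ \cdot_nm_s$.

\begin{prop}\label{prop:theta}
There is a natural isomorphism of $D$-modules
\[
\theta\colon\Phi(G_1,\dots,G_s)\to M_1\circledast\dots\circledast M_s
\]
which sends $m_1\cdot_n\ \cdots\ \cdot_nm_s$ to $\langle m_1,\dots,m_s\rangle_n$. If the $M_i$ are divisible then both sides are divisible, and they are additively generated by these elements.
\end{prop}

\begin{proof}
Put $T_n=M_1[V^n]\otimes_W\dots\otimes_WM_s[V^n]$. Let $E$ be either of the two modules, and let $\pi_n\colon T_n\to E[V^n]$ be the $W$-linear map given by Witt products or by symbols. In both cases we have
\begin{align}
F\pi_n(m_1,\dots,m_s)&=\pi_n(Fm_1,\dots,Fm_s),\label{eq:piF}\\
V\pi_n(m_1,\dots,m_s)&=\pi_{n-1}(Vm_1,\dots,Vm_s),\label{eq:piV}\\
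\pi_n(m_1,\dots,m_s)&=\pi_{n-1}(pm_1,\dots,m_i,\dots,pm_s)\quad\text{if }V^{n-1}m_i=0.\label{eq:pirel}
\end{align}
The first two hold because $F$, $V$ and $p$ are ring maps, and the third is \eqref{eq:projection}.

In both cases $\pi_1\colon T_1\to E[V]$ is bijective. For $\Phi$, this says that the multiadditive maps to $\Ga$ are the tensors of additive ones. For the other module, $E[V]$ consists of the forms on the $k$-vector spaces $R_i/vR_i=M_i[V]^\vee$.

Suppose first that the $M_i$ are divisible. Then the map $T_n\to T_1$ given by $V^{n-1}$ in each factor is surjective. Its kernel is generated by the tensors with some factor in $M_i[V^{n-1}]$. By \eqref{eq:piV}, we get
\begin{equation}\label{eq:filtration}
E[V^n]=\pi_n(T_n)+E[V^{n-1}].
\end{equation}
So $\pi\colon\bigoplus_nT_n\to E$ is surjective, and $E$ is divisible by \eqref{eq:piV}.

Suppose that $\pi(t_1+\dots+t_n)=0$ with $t_j\in T_j$. Applying $V^{n-1}$, we find that $t_n$ maps to zero in $T_1$. If $n>1$, the relations \eqref{eq:pirel} thus allow us to replace $t_n$ by an element of $T_{n-1}$. By induction, these relations generate the kernel of $\pi$. The kernel is therefore the same in both cases. This gives $\theta$, which is $D$-linear by \eqref{eq:piF} and \eqref{eq:piV}.

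In general, $M_i$ embeds naturally in the divisible module $\CW(\Reg{G_i})$, and the quotient is divisible. Both functors are left exact in each $M_i$, because a multiadditive map or a form which vanishes on a subobject in one variable descends to the quotient. So $\theta$ restricts to the required isomorphism.
\end{proof}

By \eqref{eq:points}, a multiadditive map $\beta\colon G_1\times\dots\times G_s\to L$ is the same as a $D$-linear map $M(L)\to\Phi(G_1,\dots,G_s)$. Through $\theta$ and \eqref{eq:transpose}, it corresponds to a pairing $\beta_*$, namely
\[
\beta_*(r_1,\dots,r_s)(m)=\theta(m\circ\beta)_0(r_1,\dots,r_s).
\]

\begin{thm}\label{thm:pairings}
The assignment $\beta\mapsto\beta_*$ is an additive bijection from multiadditive maps to pairings. It agrees with $R$ for $s=1$, and it is compatible with permutation of the variables, with composition, and with the substitution of $k$-points.
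\end{thm}

\begin{proof}
Only the last two claims remain to be shown. By naturality, we may replace a group $G$ in the source by $\Fr(G)$. Its module is divisible, and $\Fr(G)\to G$ is surjective on Dieudonn\'e modules and on $k$-points.

Let $\beta$ be as above and $\gamma\in\Phi(L,H_2,\dots,H_t)$. We must show that
\[
\theta\bigl(\gamma\circ(\beta\times\id)\bigr)_0(r_1,\dots,r_s,r'_2,\dots,r'_t)=\theta(\gamma)_0\bigl(\beta_*(r_1,\dots,r_s),r'_2,\dots,r'_t\bigr).
\]
We may assume that the $M(G_i)$ and $M(H_j)$ are divisible. By naturality in $L$, we may also assume that $\beta$ is universal, so that $M(L)=\Phi(G_1,\dots,G_s)$. This module is divisible too. Hence $\gamma$ is a sum of Witt products $m\cdot_nm'_2\cdot_n\ \cdots\ \cdot_nm'_t$. By \eqref{eq:filtration}, \eqref{eq:pirel} and induction on $n$, it suffices to treat the case $m=m_1\cdot_n\ \cdots\ \cdot_nm_s$. Then both sides equal the product of all $r_i(m_i)$ and $r'_j(m'_j)$ in $W_n(k)$.

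Finally, substituting $g\in G_1(k)$ in a Witt product amounts to multiplying the product of the other factors by the scalar $m_1(g)\in W_n(k)$. Substituting $r_1=g$ in the form $z_0$ of \eqref{eq:symbol} does the same.
\end{proof}

A \emph{Dieudonn\'e ring} is a Dieudonn\'e module with a commutative and associative pairing which has a unit fixed by $f$.

\begin{corollary}\label{cor:rings}
The functor $R$ is an equivalence from ring schemes to Dieudonn\'e rings, and from unipotent algebra schemes to Dieudonn\'e $k$-algebras.
\end{corollary}

\begin{proof}
The first claim follows from Thm.~\ref{thm:pairings}, which also shows that \eqref{eq:kpoints} is an equality of rings. An algebra structure on a ring scheme $Y$ is a ring map $\eta\colon k\to Y(k)$. It forces $pR(Y)=0$. Then $R(Y)$ is the dual of a $k$-coalgebra, hence an inverse limit of finite-dimensional algebras, and we arrive at Def.~\ref{def:dalg}.
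\end{proof}

\begin{corollary}\label{cor:free}
Every morphism $Z_1\times\dots\times Z_s\to L$ from a product of affine schemes to a group extends uniquely to a multiadditive map on $\prod\Fr(Z_i)$.
\end{corollary}

\begin{proof}
The restriction map $\Phi(\Fr Z_1,\dots,\Fr Z_s)\to\CW(\bigotimes\Reg{Z_i})$ is bijective on the kernels of $V$, and its source is divisible. By induction it is bijective on the kernels of all $V^n$.
\end{proof}

\section{Witt vectors of Dieudonn\'e rings}\label{sec:witt}

If $Y$ is a ring scheme then so is $W_n\circ Y\colon A\mapsto W_n(Y(A))$, since its additive group is an iterated extension of copies of $Y$. In this section we compute its Dieudonn\'e ring. Thm.~\ref{thm:pairings} does not suffice for this, because the Witt polynomials are not multiadditive.

\subsection{Twisted ghost components}

For a commutative ring $A$ with an endomorphism $f$, put $\psi(x)=f(x^p)$, and define $w^f\colon A^n\to A^n$ by
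\begin{equation}\label{eq:ghost}
w^f_i(x_0,\dots,x_{n-1})=\sum_{j\le i}p^j\psi^{i-j}(x_j)\qquad(0\le i<n).
\end{equation}
For $f=\id$ this is the usual ghost map $w$. In general, $w_i^f(x)=w_i(f^ix_0,\dots,fx_{i-1},x_i)$. Note that
\begin{equation}\label{eq:congruence}
a\equiv b\pmod{p^j}\quad\Longrightarrow\quad\psi(a)\equiv\psi(b)\pmod{p^{j+1}}\qquad(j\ge1).
\end{equation}
The following is Dwork's lemma, with the usual proof.

\begin{lemma}\label{lem:dwork}
Suppose that $A$ has no $p$-torsion, and that $\phi$ is a ring endomorphism which commutes with $f$ and satisfies $\phi(x)\equiv\psi(x)$ modulo $p$. Then $w^f$ is injective. Its image is that of the injective additive map
\[
\delta\colon A^n\to A^n,\qquad\delta_i(y)=\sum_{j\le i}p^j\phi^{i-j}(y_j).
\]
\end{lemma}

\begin{proof}
The image of $\delta$ consists of the $u$ with $u_i\equiv\phi(u_{i-1})$ modulo $p^i$ for $0<i<n$. By \eqref{eq:congruence},
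\[
\phi\bigl(w^f_{i-1}(x)\bigr)\equiv\sum_{j<i}p^j\psi^{i-j}(x_j)\pmod{p^i}.
\]
So the equations $w_i^f(x)=u_i$ can be solved successively, and uniquely, for exactly these $u$.
\end{proof}

\subsection{Covers with a Frobenius lift}

We denote a map of ring schemes and the induced map of Dieudonn\'e rings by the same letter. A map is a \emph{cover} if it is surjective on Dieudonn\'e rings and on $k$-points.

\begin{defn}
A ring scheme $Y$ is \emph{admissible} if $R(Y)$ has no $p$-torsion and $Y$ has a ring endomorphism $\phi$ such that
\[
\phi(y)-y^p\in pY(A)\qquad\text{and}\qquad\phi(r)-\psi(r)\in pR(Y)
\]
for all $A$, all $y\in Y(A)$ and all $r\in R(Y)$.
\end{defn}

In this case multiplication by $p$ is a monomorphism of $Y$, so the rings $Y(A)$ have no $p$-torsion either.

\begin{prop}\label{prop:cover}
Every ring scheme $Y$ has an admissible cover $\tilde Y\to Y$.
\end{prop}

\begin{proof}
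We first cover the multiplicative monoid of $Y$, and then take the monoid ring.

\subsubsection*{Construction of the monoid}
Adjoin to $\Reg Y$ a $p$th root of each of its elements, and repeat this countably often. Each step is a free extension. We obtain an injection $\Reg Y\to S$ into an algebra with surjective Frobenius, and every $k$-point of $Y$ lifts to $\Spec S$.

Let $\pi\colon B\to S$ be the cofree cocommutative coalgebra on the vector space $S$ \cite[Ch.~VI]{Swe}. That is, every linear map from a cocommutative coalgebra to $S$ lifts uniquely to a coalgebra map to $B$. Lifting the unit of $S$ and the map $b\otimes b'\mapsto\pi(b)\pi(b')$ makes $B$ a commutative bialgebra, as in the construction of free monoid schemes in \cite{Bau}. So $Z=\Spec B$ is a commutative monoid scheme.

Give $\Reg Y$ the coproduct coming from the multiplication of $Y$. The injection into $S$ lifts to an injective coalgebra map $\Reg Y\to B$, which is an algebra map by uniqueness of lifts. We obtain a monoid map $Z\to Y$ which is surjective on $k$-points.

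The Frobenius of $B$ is a semilinear coalgebra map which lifts that of $S$. A semilinear section of the Frobenius of $S$ lifts to a semilinear coalgebra endomorphism of $B$. By uniqueness, this is a section of the Frobenius of $B$. Hence the Frobenius of $B$ is surjective.

\subsubsection*{Construction of the ring}
Put $\tilde Y=\Fr(Z)$, $M=M(\tilde Y)=\CW(B)$ and $R=M^\vee$. By Cor.~\ref{cor:free}, the monoid structure of $Z$ makes $\tilde Y$ a ring scheme, and $Z\to Y$ extends to a ring map. It is a cover because $M(Y)\subseteq\CW(\Reg Y)\subseteq\CW(B)$. Both $F$ and $V$ are surjective on $M$, so $R$ has no $p$-torsion.

Let $\phi$ be the ring endomorphism induced by the endomorphism $z\mapsto z^p$ of $Z$. The two maps $\tilde Y\to\tilde Y/p$ given by $\phi$ and by the $p$th power are additive and agree on $Z$, so they are equal. Multiplication by $p$ identifies $\tilde Y$ with the kernel of $\tilde Y\to\tilde Y/p$. This proves the first congruence.

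\subsubsection*{The second congruence}
By duality, $vR$ is the annihilator of $M[V]=B$, and $fR$ is the annihilator of the kernel of $F$ on $M$. By \eqref{eq:symbol} for $n=1$, the product on $R/vR=B^\vee$ is convolution.

Let $b\in B$, let $(b_\alpha)$ be a basis of $B$, and let $c_\alpha$ be the coefficient of $b_\alpha^{\otimes p}$ in $\Delta^{(p)}b$. The off-diagonal terms again contribute multiples of $p$. So $\phi^*b=\sum c_\alpha b_\alpha^p$, and for $r\in R$ we have
\begin{equation}\label{eq:key}
\psi(r)(b)=(fr)^p(b)=\sum c_\alpha\,\bigl((fr)(b_\alpha)\bigr)^p=\sum c_\alpha\,r(b_\alpha^p)=r(\phi^*b).
\end{equation}
Thus $\phi(r)-\psi(r)\in vR$.

If $b^p=0$ then the left hand side of \eqref{eq:key} vanishes for all $r$, because $\psi(r)\in fR$. Hence $\phi^*b=0$. Since $\phi$ acts on $M=\CW(B)$ coordinatewise, it kills the kernel of $F$. Therefore $\phi(r)\in fR$, and we can write $\phi(r)-\psi(r)=f(u)$.

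As $f(u)$ vanishes on $B$, the functional $u$ vanishes on $F(B)=B$. So $u\in vR$, and $f(u)\in pR$.
\end{proof}

\begin{corollary}\label{cor:frobenius}
If $Y$ is killed by $p$ then the endomorphism $y\mapsto y^p$ of $Y$ induces $\psi$ on $R(Y)$.
\end{corollary}

\begin{proof}
On an admissible cover it is lifted by $\phi$.
\end{proof}

\subsection{The Dieudonn\'e ring of $W_n\circ Y$}

The ghost map is a map of ring schemes $w\colon W_n\circ Y\to Y^n$.

\begin{thm}\label{thm:witt}
There is a unique family of homeomorphisms
\[
\tau\colon R(Y)^n\to R(W_n\circ Y),
\]
natural in the ring scheme $Y$, such that $R(w)\circ\tau=w^f$. Put $R=R(Y)$, and let $W_n^f(R)$ be the set $R^n$ with the resulting structure of a Dieudonn\'e ring. Then:
\begin{enumerate}
\item The $i$th coordinate of $x+y$, or of $xy$, is the $i$th Witt sum or product polynomial evaluated at $(f^ix_0,\dots,fx_{i-1},x_i)$ and $(f^iy_0,\dots,fy_{i-1},y_i)$.
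\item The operator $f$ and the Teichm\"uller scalars $[c]\in W$ act coordinatewise.
\item If $pR=0$ then $(vx)_i=vx_i+x_{i-1}^p$, where $x_{-1}=0$.
\item The inclusion $W_n\to W_{n+1}$ and the truncation $W_{n+1}\to W_n$ induce the maps given by the same formulas on coordinates, and $\tau$ is the identity on $Y(k)^n$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $Y$ is admissible. We apply Lemma~\ref{lem:dwork} with $f=\id$ to each ring $Y(A)$. It shows that $w\colon W_n\circ Y\to Y^n$ and $\delta\colon Y^n\to Y^n$ are monomorphisms of groups with the same image. So $R(w)$ is injective, with image $\delta(R^n)$.

Next we apply the lemma to $R$. It shows that $w^f$ is injective with the same image. This defines $\tau$, independently of the choice of $\phi$. It is natural for all maps between admissible ring schemes. It is a homeomorphism because a continuous injection of pseudocompact modules, such as $R(w)$ or multiplication by $p$, is a closed embedding.

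For general $Y$ and $x\in R^n$, choose an admissible cover $\tilde Y$ and a lift $\tilde x\in R(\tilde Y)^n$. Naturality forces $\tau(x)$ to be the image of $\tau(\tilde x)$. To see that this is well defined and natural, let $g\colon Y\to Y'$ be a ring map, $\tilde Y'$ an admissible cover of $Y'$, and $\tilde x'$ a lift of $g(x)$. The pair $(\tilde x,\tilde x')$ lifts to an admissible cover of $\tilde Y\times_{Y'}\tilde Y'$. By naturality in the admissible case, $\tau(\tilde x)$ and $\tau(\tilde x')$ then have the same image in $R(W_n\circ Y')$.

Claims (1), (2) and (4) can be checked on an admissible cover, and there on ghost components. Claim (1) follows from $w_i^f(x)=w_i(f^ix_0,\dots,x_i)$, since $f$ commutes with integer polynomials. Claim (2) holds because $\psi$ commutes with $f$ and with $[c]$. For (4), the inclusion and the truncation have the same effect on $w^f$ as on $w$, and $w^f=w$ on elements fixed by $f$.

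By (1) and (4), $\tau$ commutes with truncation and with the action of $R$ on the last coordinate. The exact sequence
\[
0\to Y\to W_n\circ Y\to W_{n-1}\circ Y\to0
\]
now shows by induction that $\tau$ is bijective. It is a homeomorphism, since both sides carry the quotient topology from an admissible cover.

For (3), we work in an admissible cover and put $u_i=vx_i+x_{i-1}^p$. Since $fv=p$, we have $f(u_j)\equiv f(x_{j-1}^p)$ modulo $p$, and so $\psi(u_j)\equiv\psi(x_{j-1}^p)$ modulo $p^2$. Moreover $v\psi^m(x)=p\,\psi^{m-1}(x^p)$ for $m\ge1$. With \eqref{eq:congruence}, this gives
\[
w_i^f(u)\equiv p^ivx_i+\sum_{j=1}^ip^j\psi^{i-j}(x_{j-1}^p)=v\,w_i^f(x)=w_i^f(vx)\pmod{p^{i+1}}.
\]
By \eqref{eq:congruence} and induction on $i$, it follows that $u_i\equiv(vx)_i$ modulo $p$.
\end{proof}

\section{The composition product}\label{sec:composition}

We now pass from $W_n$ to an arbitrary group, and complete the classification. Let $Y$ be a unipotent algebra scheme and $R'=R(Y)$. Let $C=\CW^f(R')$ be the union of the groups $W^f_n(R')$. The action of $D$ on $\CW\circ Y$ makes $C$ a divisible $D$-module. By Thm.~\ref{thm:witt} and Cor.~\ref{cor:frobenius}, this action is as follows:
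\begin{itemize}
\item $F$ applies $\psi$ to each coordinate;
\item $V$ deletes the last coordinate;
\item $\lambda\in W$ acts on $W_n^f(R')$ as multiplication by $W_n(\eta)(\sigma^{1-n}\lambda)$.
\end{itemize}
It commutes with the scalars and the operators $f$ and $v$ of Thm.~\ref{thm:witt}. For a $D$-module $M$, we let the latter act pointwise on $\Hom_D(M,C)$. We give this group the topology of pointwise convergence, in which an element of $M[V^n]$ takes its values in $W^f_n(R')$.

\begin{thm}\label{thm:composite}
\begin{enumerate}
\item For every group $G$, the functor $G\circ Y$ is a group, and there is a natural isomorphism of Dieudonn\'e modules
\[
R(G\circ Y)\cong\Hom_D(M(G),C).
\]
\item There is a unique additive map $\mu\colon C\circledast C\to C$ which sends each symbol $\langle a,b\rangle_n$ to the product of $a$ and $b$ in $W_n^f(R')$.
\item Let $\beta\colon G\times H\to L$ be biadditive, with associated map $\Delta\colon M(L)\to M(G)\circledast M(H)$. Then the pairing attached to $\beta\circ Y$ is
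\begin{equation}\label{eq:convolution}
(\xi,\xi')\longmapsto\mu\circ(\xi\circledast\xi')\circ\Delta.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
The functor $G\mapsto G\circ Y$ preserves products and kernels, and $W_n\circ Y$ is a group. Hence so is every $G\circ Y$. An element $m\in M(G)[V^n]$ is a map $G\to W_n$. We send $\xi\in R(G\circ Y)$ to the $D$-linear map $m\mapsto R(m\circ Y)(\xi)$. This is an isomorphism for $G=W_n$, since $M(W_n)=D/DV^n$ and $C[V^n]=W^f_n(R')$. Both sides preserve products and kernels in $G$, which proves (1).

Let $U$ be the group with $M(U)=C$, and let $\iota\in R(U\circ Y)$ correspond to $\id_C$. An element $\gamma$ of $C\circledast C\cong\Phi(U,U)$ is a biadditive map $U\times U\to W_n$ for some $n$. We put
\[
\mu(\gamma)=(\gamma\circ Y)_*(\iota,\iota)\in W_n^f(R').
\]
This is additive in $\gamma$ and independent of $n$. If $\gamma=\langle a,b\rangle_n$ then $\gamma$ is the composite of $a\times b\colon U\times U\to W_n\times W_n$ with the multiplication. So $\mu(\gamma)=ab$ by Thm.~\ref{thm:pairings}. Since $C$ is divisible, the symbols generate $C\circledast C$ by Prop.~\ref{prop:theta}. This proves (2).

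In (3), the maps $\xi$ and $\xi'$ correspond to homomorphisms $U\to G$ and $U\to H$, which carry $\iota$ to $\xi$ and $\xi'$. The pullback of $m\circ\beta$ along them is $(\xi\circledast\xi')\Delta(m)$. The formula now follows from Thm.~\ref{thm:pairings} and the definition of $\mu$.
\end{proof}

This completes the definition of the product \eqref{eq:circ}. The multiplication of $R\circ R'$ is \eqref{eq:convolution}, where $\Delta\colon R^\vee\to R^\vee\circledast R^\vee$ is the transpose \eqref{eq:transpose} of the multiplication of $R$. Its structure map sends $c\in k$ to the composite
\[
R^\vee\xrightarrow{\ \eta_R(c)\ }\CW(k)\xrightarrow{\ \eta_{R'}\ }\CW^f(R').
\]

The next lemma is contained in \cite{Car}. We include a direct proof.

\begin{lemma}\label{lem:unipotent}
If $k$ is infinite then the additive group of every algebra scheme $X$ is unipotent.
\end{lemma}

\begin{proof}
Over $\bar k$, a commutative affine group scheme is the product of a unipotent and a diagonalizable one. So it suffices to show that every character $\chi$ of $X_{\bar k}$ is trivial. Write $\chi(xy)=\sum a_i(x)b_i(y)$, a finite sum. The characters $y\mapsto\chi(cy)$ with $c\in k$ all lie in the span of the $b_i$. Distinct characters are linearly independent, so two of these coincide, say for $c\ne c'$. Then $\chi$ is trivial on $(c-c')X=X$.
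\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
By Cor.~\ref{cor:rings}, $R$ is an equivalence from unipotent algebra schemes to Dieudonn\'e $k$-algebras. By Thm.~\ref{thm:composite}, the former are closed under composition, and $R(X\circ Y)\cong R(X)\circ R(Y)$ as Dieudonn\'e rings. The structure maps agree by Thm.~\ref{thm:witt}(4).

We give \eqref{eq:circ} the unit $J=R(\Ga)$, and the associativity and unit constraints for which these isomorphisms make $R$ a monoidal functor. A monoidal equivalence identifies the categories of comonoids, and passing to coordinate rings reverses the arrows. A plethory is $p$-linear exactly when its Verschiebung is zero, by Thm.~\ref{thm:elementary}, and this means that $v=0$. Finally, if $k$ is infinite then Lemma~\ref{lem:unipotent} shows that all algebra schemes are accounted for.
\end{proof}

\begin{remark}
The way back from a comonoid $R$ to its plethory is explicit. The algebra scheme is $X_R(A)=\Hom_D(R^\vee,\CW(A))$. Its product is \eqref{eq:convolution} with $\CW(A)$ in place of $C$, by the same proof. The isomorphism $X_{R\circ R'}\cong X_R\circ X_{R'}$, from which the associativity constraint is obtained, is induced by the isomorphisms $X_{W^f_n(R')}\cong W_n\circ X_{R'}$. By Thm.~\ref{thm:witt}, these are the only natural ones compatible with ghost components.
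\end{remark}

We end with a family of plethories which shows that the operator $v$ cannot be avoided over any field.

\begin{example}\label{exa:family}
Let $X'$ be an algebra scheme with a map from $\Ga$, over any field. Put $X=\Ga\times X'$, and let $u\colon\Ga\to X$ be the induced map. Define
\[
\rho\colon X(A)\to X(X(A))=X(A)\times X'(X(A)),\qquad\rho(a,x')=\bigl((a,x'),\,X'(u_A)(x')\bigr).
\]
Naturality of $u$ gives $\rho\,u_A=u_{X(A)}u_A$. It follows that $\rho$ is coassociative, and the first projection is a counit. So $\Reg X$ is a plethory.

The ring $W_n$ acts on $W_n[F]$ through $\Ga$, by the projection formula. Taking for $X'$ the square-zero extension $\Ga\oplus W_n[F]$, we obtain Example~\ref{exa:intro}. The $(n-1)$st power of its Verschiebung is not zero.

If $k$ is perfect then Cor.~\ref{cor:rings} lists all unipotent $X'$. We have $J=\prod_{i\ge0}k$, with $(fr)_i=r_{i+1}^{1/p}$, $v=0$ and $\eta(c)=(c^{p^i})_i$. So a Dieudonn\'e $k$-algebra under $J$ is a sequence $R_0,R_1,\dots$ of pseudocompact $k$-algebras, with continuous $\sigma^{-1}$-linear ring maps $f\colon R_{i+1}\to R_i$ and continuous $R_{i+1}$-linear maps $v\colon R_i\to R_{i+1}$, such that $fv=vf=0$. For instance, let $R_i=k[t_i]/(t_i^2)$ for $i<n$ and $R_i=k$ otherwise, with $v(1)=0$ and $v(t_{n-1})=0$. For each $i<n-1$ we may choose independently between
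\[
f(t_{i+1})=t_i,\quad v(t_i)=0\qquad\text{and}\qquad f(t_{i+1})=0,\quad v(t_i)=t_{i+1}.
\]
This gives $2^{n-1}$ finitely generated plethories, of which exactly one is $p$-linear.
\end{example}

\end{document}
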